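\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Com}[Th]{Comparison with the Calabi metric}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\begin{document}
\title{The Calabi metric among the Sobolev metrics\\ on the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Mabuchi, gradient and Calabi metrics are the members of orders $0,1,2$ of a family of Sobolev metrics on a K\"ahler class. We construct the Levi Civita covariant derivative for every real order $s>0$, and we show that the Calabi metric is the only member with positive sectional curvature. In complex dimension $n\ge2$ and for $s\ne2$, the curvature at every point takes all real values if $s\le n+2$; it is bounded and of both signs if $s>n+2$. The case $s=1$ disproves a conjecture of Calabi on the gradient metric. We also prove that the completion of the gradient metric is the space of currents of finite energy.
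\end{abstract}

\section{Introduction and main results}

Let $M$ be a closed connected K\"ahler manifold of complex dimension $n$, and let $\Hb$ be the space of K\"ahler forms in a fixed class, of volume $\Vol$. A tangent vector to $\Hb$ is a real function modulo constants. For $s\ge0$ consider the Riemannian metric
$$
G^s_\omega(u,v)=\int_M u\,(-\Delta_\omega)^s v\;\frac{\omega^n}{n!},\qquad \omega\in\Hb .
$$
Then $G^0$ is the Mabuchi metric, which has nonpositive curvature \cite{Mab}; $G^1$ is Calabi's gradient (or Dirichlet) metric; and $G^2$ is the Calabi metric.

Calamai \cite{Cal} proved that $G^2$ admits a Levi Civita covariant derivative and has constant sectional curvature $1/(4\Vol)$. Clarke and Rubinstein \cite{CR} then found its completion, and Zhang \cite{Zh} recently carried the spherical model over to $k$-Hessian potentials. The covariant derivative is also known for $G^1$ \cite{Cal,CZ} and for linear combinations of $G^0,G^1,G^2$ \cite{CPZ}. We extend Calamai's theorem to the whole family $G^s$ and prove its converse. The first result is the following (see Theorem \ref{LC}).

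\begin{Th}
For every $s>0$ the metric $G^s$ admits the Levi Civita covariant derivative.
\end{Th}

Let $\Sigma_s(\omega)\subset\R$ be the set of the sectional curvatures of $G^s$ over all two-planes in $T_\omega\Hb$. Our main result describes this set (see Proposition \ref{const} and Theorems \ref{unb}, \ref{bdd}).

\begin{Th}\label{main}
Let $s>0$ and let $\omega$ be any point of $\Hb$.
\begin{itemize}
\item[(a)] If $s=2$, then $\Sigma_s(\omega)=\{1/(4\Vol)\}$. If $n=1$ and $s\in\{1,3\}$, then $\Sigma_s(\omega)=\{0\}$.
\end{itemize}
In all the remaining cases the following hold.
\begin{itemize}
\item[(b)] If $s\le n+2$, then $\Sigma_s(\omega)$ is unbounded below. Moreover $\Sigma_s(\omega)=\R$ when $n\ge2$, and also when $n=1$ and $1<s<2$.
\item[(c)] If $s>n+2$, then $\Sigma_s(\omega)$ is a bounded interval with $0$ in its interior.
\end{itemize}
\end{Th}

The cases $s=2$ and $n=s=1$ of (a) are Calamai's. The theorem shows that they are rigid in a strong sense.

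\begin{Cor}
If $s>0$ and $G^s$ has nonnegative sectional curvature at a single point of $\Hb$, then it has constant curvature and is one of the metrics in (a). In every dimension, the Calabi metric is the only $G^s$ with positive curvature.
\end{Cor}

For $n=1$ and $s\in(0,1)\cup(2,3)$ we do not decide whether the curvature is bounded above. A related phenomenon was found by Khesin, Lenells, Misio{\l}ek and Preston \cite{KLMP} for first order metrics on the diffeomorphism groups of tori.

As recorded in \cite{CZ}, Calabi conjectured that the sectional curvature of the gradient metric lies between those of the Mabuchi and Calabi metrics. This holds on Riemann surfaces \cite{Cal}. For $n\ge2$, Calamai and Zheng \cite{CZ} bounded the curvature of a plane in terms of one of its generators, and conjectured that $G^1$ is not flat. The case $s=1$ settles both questions (see Corollary \ref{conjproof}).

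\begin{Th}\label{conj}
Let $n\ge2$. At every point of $\Hb$ the sectional curvature of the gradient metric takes all real values, and each of the two inequalities conjectured by Calabi fails on some plane.
\end{Th}

The distance $d$ of the gradient metric is nevertheless well behaved. For $\omega_1=\omega_0+i\partial\db\phi$ let $I(\omega_0,\omega_1)=\frac1{n!}\int_M\phi\,(\omega_0^n-\omega_1^n)$ be Aubin's functional. In Section \ref{grad} we prove the following.

\begin{Th}\label{dist}
On $\Hb\times\Hb$ one has $\frac{2}{n+1}I\le d^2\le I$. The completion of $(\Hb,d)$ is the space of closed positive currents of finite energy in the class, with its strong topology.
\end{Th}

The proof of Theorem \ref{main} rests on one formula, Theorem \ref{key}. On the plane spanned by two rapidly oscillating functions concentrated at distinct points, the curvature tends to a fourth derivative of the Green kernel of $(-\Delta)^s$. For $s=2$ this derivative is constant off the diagonal, and one finds Calamai's value. For most other $s\le n+2$ it blows up with both signs near the diagonal.

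\section{The Sobolev metrics}

This section fixes the notation and computes the first two derivatives of $G=G^s$. From now on $s>0$.

The map $u\mapsto i\partial\db u$ makes $\Hb$ an open convex subset of an affine space modelled on $C^\infty(M,\R)/\R$. We write $D_w$ for the derivative in the direction $w$. At $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ put $\mu=\omega^n/n!$, $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and $L=-\Delta$, and let $\ip{\cdot}{\cdot}$ be the product of $L^2(\mu)$. All powers of $L$ are defined to vanish on constants.

\begin{Def}
The Sobolev metric of order $s$ is $G(u,v)=\ip{u}{L^sv}$.
\end{Def}

Set $\tau(u,v)=g^{j\bar q}g^{p\bar k}u_{j\bar k}v_{p\bar q}$ and $\sigma(u,v)=\Delta u\,\Delta v-\tau(u,v)$. Then
$$
D_w\mu=(\Delta w)\mu,\qquad (D_wL)v=\tau(w,v),\qquad D_uD_v\mu=\sigma(u,v)\mu .
$$
If $n=1$ then $\sigma=0$. Otherwise $\sigma(u,v)\mu=i\partial\db u\wedge i\partial\db v\wedge\omega^{n-2}/(n-2)!$. So $\ip{w}{\sigma(u,v)}$ is symmetric in $u,v,w$.

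For an integer $k\ge0$ and $0<\theta<1$,
\begin{equation}\label{res}
L^{k+\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty z^{\theta-1}L^{k+1}(L+z)^{-1}dz .
\end{equation}
The kernel of $L$ does not depend on $\omega$. Hence $L(L+z)^{-1}$ and its derivatives in $\omega$ are $O((1+z)^{-1})$ as maps of Sobolev spaces $H^{r+2}\to H^r$, and $G$ depends smoothly on $\omega$. See \cite{BBHM} for much more general statements of this kind.

We represent tangent vectors by functions of mean zero, and write $u=\sum_au_a$ with $Lu_a=au_a$, $a>0$. Let $f(\lambda)=\lambda^s$, and let $f[a,b]$, $f[a,b,c]$ be its divided differences. The sums below converge absolutely, because every $C^k$ norm of $u_a$ decays faster than any power of $a$.

\begin{Lem}
For smooth functions $u,v,w,p,q$,
\begin{align}
D_wG(u,v)&=\ip{u\Delta w}{L^sv}+\sum_b\ip{u}{f[b,L]\tau(w,v_b)},\label{d1}\\
D_pD_qG(u,v)&=\Lambda+\sum_{a,b}\ip{\tau(p,u_a)}{f[a,b,L]\tau(q,v_b)}\notag\\
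&\phantom{{}=\Lambda}+\sum_{a,b}\ip{\tau(q,u_a)}{f[a,b,L]\tau(p,v_b)},\label{d2}
\end{align}
where
$$
\Lambda=\ip{u\,\sigma(p,q)}{L^sv}+\sum_{a,b}f[a,b]\ip{u_a}{(D_pD_qL)v_b+\Delta p\,\tau(q,v_b)+\Delta q\,\tau(p,v_b)} .
$$
If $n=1$, then $\Lambda=0$.
\end{Lem}

\begin{proof}
We use the Daletskii--Krein formulas $(D_wL^s)v_b=f[b,L]\tau(w,v_b)$ and
\begin{align*}
\ip{u_a}{(D_pD_qL^s)v_b}={}&f[a,b]\ip{u_a}{(D_pD_qL)v_b}+\ip{u_a}{\tau(p,f[a,b,L]\tau(q,v_b))}\\
&+\ip{u_a}{\tau(q,f[a,b,L]\tau(p,v_b))}.
\end{align*}
They follow from the Leibniz rule when $f$ is replaced by a polynomial or by $(\lambda+z)^{-1}$, and then from \eqref{res}. The first one gives \eqref{d1}.

Differentiating the symmetry of $L$ gives, for every $\varphi$,
$$
\ip{u_a}{\tau(p,\varphi)}=\ip{\tau(p,u_a)+(a-L)(u_a\Delta p)}{\varphi}.
$$
Insert this in the second formula and use $(a-c)f[a,b,c]=f[a,b]-f[b,c]$. The terms containing $f[b,L]$ cancel those terms of $D_pD_qG$ in which one derivative falls on $\mu$ and the other on $L^s$. What remains is \eqref{d2}. For $n=1$ we have $\tau(p,v)=\Delta p\,\Delta v$ and $(D_pD_qL)v=-2\Delta p\,\Delta q\,\Delta v$, so $\Lambda=0$.
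\end{proof}

\section{The Levi Civita covariant derivative}

Since $G$ is only a weak metric, one must show that the Koszul formula has a smooth solution. We do this here, and then list the cases of constant curvature.

By \eqref{d1}, $D_uG(w,v)=\ip{w}{Q(u,v)}$, where
$$
Q(u,v)=\Delta u\,L^sv+\sum_bf[b,L]\tau(u,v_b).
$$
Again by \eqref{d1},
\begin{equation}\label{P}
D_wG(u,v)=\ip{\Delta w}{uL^sv}+\sum_{a,b}f[a,b]\ip{u_a}{\tau(w,v_b)}=\ip{w}{P(u,v)},
\end{equation}
where the smooth function $P(u,v)$ is obtained by integrating by parts twice. Taking $w=1$ shows that $P$ and $Q$ have mean zero. By \eqref{res} they depend smoothly on $\omega$.

\begin{Th}\label{LC}
The Levi Civita covariant derivative of $G$ exists. Along a path with velocity $u$ it is $\nabla_tv=v'+\Gamma(u,v)$, where
$$
\Gamma(u,v)=\tfrac12L^{-s}\big(Q(u,v)+Q(v,u)-P(u,v)\big).
$$
The sectional curvature of the plane spanned by $u$ and $v$ is the quotient of
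\begin{align}
N(u,v)={}&D_uD_vG(u,v)-\tfrac12D_vD_vG(u,u)-\tfrac12D_uD_uG(v,v)\notag\\
&+G(\Gamma(u,v),\Gamma(u,v))-G(\Gamma(u,u),\Gamma(v,v))\label{N}
\end{align}
by $G(u,u)G(v,v)-G(u,v)^2$. The set $\Sigma_s(\omega)$ is an interval.
\end{Th}

\begin{proof}
The form $\Gamma$ is symmetric and satisfies
$$
2G(\Gamma(u,v),w)=D_uG(v,w)+D_vG(u,w)-D_wG(u,v).
$$
So $\nabla$ is torsion free and compatible with $G$. For constant fields $u,v$, compatibility shows that $G(\nabla_u\nabla_vv-\nabla_v\nabla_uv,u)$ equals
$D_u[G(\Gamma(v,v),u)]-D_v[G(\Gamma(u,v),u)]$ plus the second line of \eqref{N}. The Koszul formula turns this difference into the first line. Finally, any two planes lie in a finite dimensional subspace, whose Grassmannian is connected.
\end{proof}

\begin{Prop}\label{const}
Part (a) of Theorem \ref{main} holds.
\end{Prop}

\begin{proof}
For $s=2$ the curvature is $1/(4\Vol)$ by \cite{Cal}. Let $n=1$. Then $G^1(u,u)=\int i\partial u\wedge\db u$ does not depend on $\omega$, so it is flat. Also $G^3(u,u)=G^1(\Delta u,\Delta u)$. For fixed $\omega_0$, the map $\omega\mapsto\log(\omega/\omega_0)$ is a bijection of $\Hb$ onto $C^\infty(M,\R)/\R$ with differential $u\mapsto\Delta u$. It is therefore an isometry of $G^3$ onto a pre-Hilbert space.
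\end{proof}

\begin{Com}
Nonconstant Calabi geodesics leave $\Hb$ in finite time \cite{Cal}. On a Riemann surface the geodesics of $G^3$ are the normalized forms $e^{t\varphi}\omega$, and they exist for all $t$.
\end{Com}

\section{The curvature of two wave packets}

We now compute the limit of \eqref{N} on oscillating functions. Fix $\omega$ and let $\ep\to0^+$.

A family of functions is \emph{negligible} if all its $C^k$ norms are $O(\ep^\infty)$. Let $S$ be a real smooth function and $K\subset M$ a compact set. A \emph{wave of phase $S$ carried by $K$} is a family $\beta_\ep e^{iS/\ep}$ whose amplitude $\beta_\ep$ is bounded in $C^\infty(M)$ and negligible on compact subsets of $M\setminus K$. In a product of waves the phases add and the carriers intersect. In particular, a product of waves with disjoint carriers is negligible.

For $\psi\in C_c^\infty(\R)$, the operator $\psi(\ep^2L)$ is a semiclassical pseudodifferential operator \cite[Chapter 14]{Zw}. The stationary phase expansion gives the following standard consequence.

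\begin{Lem}\label{wkb}
The operator $\psi(\ep^2L)$ sends a wave $\beta_\ep e^{iS/\ep}$ carried by $K$ to a wave with the same phase and carrier, and with amplitude $\psi(|\partial S|^2)\beta_\ep+O(\ep)$. If $\psi=1$ near $|\partial S|^2(K)$, it changes the wave by a negligible family. For $\psi$ supported in a fixed compact set, each estimate involves finitely many derivatives of $\psi$.
\end{Lem}

\begin{Rem}\label{sep}
We shall apply the lemma to expressions such as
$$
\sum_{a,b}\Theta(\ep^2a,\ep^2b,\ep^2L)(U_aV_b).
$$
Here $U,V$ are waves with phases $S,S'$ and carriers $K,K'$, and $\ep^2a,\ep^2b$ stay in a compact subset of $(0,\infty)$. The function $\Theta(a,b,c)$ is smooth in $(a,b)$, with derivatives polynomially bounded in $c\ge0$. It is jointly smooth for $c$ near $|\partial(S+S')|^2(K\cap K')$.

Cut off in $(a,b)$ and expand in a Fourier series. The coefficients decrease rapidly, so the lemma applies termwise. It allows us to cut off in $c$ as well, and then to expand in all three variables. Thus the expression is a wave of phase $S+S'$ carried by $K\cap K'$. Up to $O(\ep)$, its amplitude is the product of the two amplitudes and of $\Theta(|\partial S|^2,|\partial S'|^2,|\partial(S+S')|^2)$. The same argument applies when the factors are differentiated, at the cost of $\ep^{-1}$ per derivative, and to the pairings in \eqref{d2}.
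\end{Rem}

\begin{Def}
Suppose $dS\ne0$ on $K$. Take a real smooth $\chi$ supported in $K$ such that $\nu=\frac12\chi^2|\partial S|^{2s}\mu$ is a probability measure. Take $\psi_0\in C_c^\infty((0,\infty))$ equal to $1$ near $|\partial S|^2(K)$. The associated \emph{packet} is
$$
u=\ep^s\psi_0(\ep^2L)\big(\chi\cos(S/\ep)\big).
$$
Its \emph{direction} is the unit $(1,0)$ field $X^j=g^{j\bar k}S_{\bar k}/|\partial S|$ on $K$. For any unit $(1,0)$ vector $X$ we put
$$
B_Xw=\Delta w-(s-2)\,w_{X\bar X},\qquad w_{X\bar X}=w_{j\bar k}X^j\bar X^k .
$$
\end{Def}

Write $\lambda=\ep^{-2}|\partial S|^2$. Then $\lambda^su^2\mu\to\nu$ weakly and $G(u,u)\to1$. For fixed $w$, to leading order,
\begin{equation}\label{lead}
\tau(u,w)\sim-\lambda u\,w_{X\bar X},\qquad \sigma(u,w)\sim-\lambda u\,(\Delta w-w_{X\bar X}).
\end{equation}
Choose $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$ and supported strictly to the left of $\operatorname{supp}\psi_0$. Define
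$$
Z_u=\sum_a\zeta(\ep^2L)(L-a)^{-1}\tau(u,u_a),\qquad W_u=L^s\big(\Gamma(u,u)-Z_u\big).
$$

\begin{Lem}\label{split}
Both $Z_u$ and $W_u$ are powers of $\ep$ times sums of waves carried by $K$, and $Z_u=O(\ep^{2s-2})$ uniformly on $M$. For every smooth $w$,
$$
\ip{W_u}{w}\longrightarrow-\frac12\int B_Xw\,d\nu .
$$
If $s>1$, then $G(\Gamma(u,u),w)$ has the same limit.
\end{Lem}

\begin{proof}
The claims on $Z_u$ follow from Remark \ref{sep}. We have
$$
W_u=\Delta u\,L^su+\sum_a\Phi(a,L)\tau(u,u_a)-\tfrac12P(u,u),\qquad
\Phi(a,c)=f[a,c]-\frac{f(c)\zeta(\ep^2c)}{c-a}.
$$
For small $\ep^2c$ we have $\Phi=f(a)/(a-c)$, so the singularity of $f$ at $c=0$ has been removed. Hence Remark \ref{sep} applies to $W_u$. Moreover
$$
\Phi(a,c)=a^{s-1}+a^{s-2}c+\ep^{6-2s}c^2\,\Phi_1(\ep^2a,\ep^2c),
$$
with $\Phi_1$ smooth and independent of $\ep$. The last term contributes $O(\ep^2)$ to $\ip{W_u}{w}$, as one sees by moving $L^2$ onto $w$. Since $\Delta u\,L^su+\tau(u,L^{s-1}u)=-\sigma(u,L^{s-1}u)$, the symmetry of $\sigma$ gives
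$$
\ip{W_u}{w}=-\ip{L^{s-1}u}{\sigma(u,w)}+\ip{Lw}{\tau(u,L^{s-2}u)}-\tfrac12D_wG(u,u)+O(\ep^2).
$$
By \eqref{lead} and \eqref{P}, the three terms tend to the $\nu$-integrals of
$$
\Delta w-w_{X\bar X},\qquad-\Delta w,\qquad-\tfrac12(\Delta w-s\,w_{X\bar X}).
$$
Their sum is $-\frac12B_Xw$. Finally $G(\Gamma(u,u),w)=\ip{W_u}{w}+\ip{Z_u}{L^sw}$.
\end{proof}

Let $E_s(x,y)$ be the kernel of $L^{-s}$ with respect to $\mu$. By \cite{See}, $L^{-s}$ is a classical pseudodifferential operator of order $-2s$. In particular $E_s$ is smooth off the diagonal.

\begin{Th}\label{key}
Let $x\ne y$, and let $X,Y$ be unit $(1,0)$ vectors at $x,y$. Then the closure of $\Sigma_s(\omega)$ contains
$$
\kappa(X,Y)=-\tfrac14\,B_XB_YE_s(x,y),
$$
where $B_X$ acts on the first variable and $B_Y$ on the second.
\end{Th}

\begin{proof}
Take packets $u,v$ with disjoint carriers $K\ni x$ and $K'\ni y$, with measures $\nu,\nu'$, and with directions extending $X,Y$. Use the same $\psi_0$ and $\zeta$ for both.

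By Remark \ref{sep}, every term containing a pointwise product of a factor coming from $u$ and a factor coming from $v$ is $O(\ep^\infty)$. This disposes of $G(u,v)$, of $\Gamma(u,v)$, and of all the terms obtained by inserting \eqref{d2} in \eqref{N} except one:
$$
N(u,v)=\sum_{a,b}\ip{\tau(u,u_a)}{f[a,b,L]\tau(v,v_b)}-G(\Gamma(u,u),\Gamma(v,v))+O(\ep^\infty).
$$
The function
$$
f[a,b,c]-\frac{f(c)\,\zeta(\ep^2c)^2}{(c-a)(c-b)}
$$
is smooth up to $c=0$: there it is the divided difference at $a,b$ of $\lambda\mapsto f(\lambda)/(\lambda-c)$. So it preserves carriers and contributes $O(\ep^\infty)$. The sum above is therefore $\ip{Z_u}{L^sZ_v}+O(\ep^\infty)$. On the other hand,
$$
G(\Gamma(u,u),\Gamma(v,v))=\ip{Z_u}{L^sZ_v}+\ip{Z_u}{W_v}+\ip{W_u}{Z_v}+\ip{W_u}{L^{-s}W_v},
$$
and the two middle terms are $O(\ep^\infty)$ by Lemma \ref{split}. Hence
$$
N(u,v)=-\ip{W_u}{L^{-s}W_v}+O(\ep^\infty).
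$$
Up to $O(\ep^\infty)$ we may multiply $E_s$ by cutoffs near $K$ and $K'$, which makes it smooth. Since $W_u$ and $W_v$ converge as distributions, so does their tensor product. Thus
$$
N(u,v)\longrightarrow-\frac14\iint B_XB_YE_s\,d\nu\,d\nu' .
$$
The Gram determinant of $u,v$ tends to $1$. It remains to shrink $K$ to $x$ and $K'$ to $y$.
\end{proof}

\begin{Com}
For $s=2$ we have $B_X=\Delta$, and $\Delta_x\Delta_yE_2=\delta_x(y)-1/\Vol$. So $\kappa=1/(4\Vol)$, in agreement with \cite{Cal}.
\end{Com}

\section{The curvature is unbounded up to order $n+2$}

Here we let $y$ tend to $x$ in Theorem \ref{key}. This proves the next theorem except in two cases, which need finer test functions.

\begin{Th}\label{unb}
Part (b) of Theorem \ref{main} holds.
\end{Th}

Choose holomorphic coordinates centred at $x$ with $g_{j\bar k}(0)=\delta_{jk}$. Let $z$ be the coordinate of $y$, and put $t=|z|^2$ and $m=n+2-s\ge0$. Let $e_s(t)$ be the Riesz fundamental solution of $L^s$ on flat $\mathbb C^n$. The flat heat kernel at time $r$ is $(2\pi r)^{-n}e^{-t/r}$, and so
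$$
e_s''(t)=\frac{\Gamma(m)\,t^{-m}}{(2\pi)^n\Gamma(s)}\quad(m>0),\qquad
e_s''(t)=\frac{\log(1/t)}{(2\pi)^n\Gamma(s)}+\mathrm{const}\quad(m=0),
$$
where $\Gamma$ denotes Euler's function. In both cases $e_s''\to+\infty$ as $t\to0$.

The leading singularity of the kernel of a classical pseudodifferential operator is determined by its principal symbol. Therefore a derivative of $E_s$ of total order $k$ agrees with the same derivative of the flat kernel up to $o(|z|^{2s-2n-k})$ if $k>2s-2n$, and up to $O(1)$ if $k=2s-2n$.

\begin{Lem}\label{table}
As $z\to0$ along a ray, $\kappa(X,Y)=-\frac14\big((s-2)\Pi+o(1)\big)e_s''(t)$, where $\Pi$ is given below. The positions are limiting ones and refer to the Hermitian product at $x$.
$$
\begin{array}{l|l}
\text{position}&\Pi\\\hline
X=Y\perp z&s-3\\
X\parallel z,\ Y\perp z&n+1-s\\
X,Y,z\text{ mutually orthogonal}&-1\\
X=Y\parallel z&(s-1)(2m-1)+(s-2)(m-1)(m-2)
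\end{array}
$$
\end{Lem}

\begin{proof}
It is enough to compute with $e=e_s$. Put $\theta_X=|(X,z)|^2/t$. We have $te'''=-me''$ and $t^2e''''=m(m+1)e''$; when $m=0$ these identities and the next ones hold up to $O(1)$. From $\Delta e=ne'+te''$ we get $(\Delta e)'=(s-1)e''$. Hence
$$
(\Delta e)_{X\bar X}=(s-1)(1-m\theta_X)e'',\qquad\Delta^2e=(s-1)(s-2)e''.
$$
Also $e_{X\bar XY\bar Y}=\beta e''$, where in the four positions $\beta$ equals $2$, $1-m$, $1$ and $(m-1)(m-2)$ respectively. Thus $B_XB_Ye=(s-2)\Pi e''$ with
$$
\Pi=(s-1)\big(m\theta_X+m\theta_Y-1\big)+(s-2)\beta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{unb}]
Recall that $s\ne2$ and that $\Sigma_s(\omega)$ is an interval.

If $n\ge3$, the third value of $\Pi$ is negative, while the first two have sum $n-2>0$. If $n=2$ and $s\ne3$, the first two values are nonzero and opposite. In these cases $\kappa$ is unbounded in both directions, so $\Sigma_s(\omega)=\R$.

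If $n=2$ and $s=3$, the fourth value is $2$, so $\inf\Sigma_s(\omega)=-\infty$. The supremum is $+\infty$ by Proposition \ref{surf} below.

If $n=1$, the fourth value is $(s-1)(s-3)^2$. So $\kappa\to-\infty$ for $s\in(0,1)\cup(2,3)$, and $\kappa\to+\infty$ for $s\in(1,2)$. In the last case the infimum is $-\infty$ by Proposition \ref{curve} below.
\end{proof}

\begin{Prop}\label{surf}
If $n=2$ and $s=3$, then $\sup\Sigma_s(\omega)=+\infty$.
\end{Prop}

\begin{proof}
Fix a nonconstant $v$ vanishing near $x$, and a packet $u$ carried by a small neighbourhood of $x$. Since $L^3$ is a differential operator, all terms of \eqref{N} but the last are $O(\ep^\infty)$. By Lemma \ref{split}, the closure of $\Sigma_3(\omega)$ contains
\begin{equation}\label{quot}
\frac{(B_X\Gamma(v,v))(x)}{2G(v,v)} .
\end{equation}
We take $X=\partial_1$, so that $B_X=\partial_2\partial_{\bar2}$.

From $G^3(u,v)=G^1(Lu,Lv)$ and $D_wG^1(u,v)=-\ip{w}{\sigma(u,v)}$ we get
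$$
D_wG(u,v)=-\ip{w}{\sigma(Lu,Lv)}+\ip{\tau(w,u)}{L^2v}+\ip{\tau(w,v)}{L^2u}.
$$
The Koszul formula gives $\Gamma(v,v)=L^{-1}\tau(v,v)-L^{-2}\sigma(v,Lv)+\frac12L^{-3}\sigma(Lv,Lv)$. With $w_j=B_XE_j(x,\cdot)$, the numerator of \eqref{quot} is therefore
$$
T(v)=\ip{w_1}{\tau(v,v)}-\ip{Lv}{\sigma(v,w_2)}+\tfrac12\ip{Lv}{\sigma(Lv,w_3)}.
$$
Let $T_0$ be the same expression on flat $\mathbb C^2$. For $v\in C_c^\infty(\mathbb C^2\setminus\{0\})$ put $v^r(z)=v(z/r)$. The kernel asymptotics give $T(v^r)=r^{-4}(T_0(v)+o(1))$ as $r\to0$, while $G(v^r,v^r)=O(r^{-2})$. So it suffices to find $v$ with $T_0(v)>0$.

Up to the common factor $(2\pi)^{-2}$, the flat kernels $e_1,e_2,e_3$ are $1/t$, $-\log t$ and $\frac12t\log t$. With $\xi=z_1/z_2$ this gives
$$
w_1=\frac{|z_2|^2-|z_1|^2}{t^3},\qquad w_2=-\frac{|z_1|^2}{t^2},\qquad
i\partial\db w_3=\frac{|\xi|^2\,i\,d\xi\wedge d\bar\xi}{(1+|\xi|^2)^3}.
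$$
Take $v=\ep^2\chi\cos(S/\ep)$ with $S=\operatorname{Re}\xi$ and $\chi=\chi_1(\xi/\delta)\chi_2(z_2)$. Here $\chi_1,\chi_2$ are bump functions near $0$ and $1$ respectively. Put $\rho=\chi|\partial S|^2$, and let $Y$ be the direction of $S$. The third term of $T_0(v)$ equals $-\frac12\int i\partial Lv\wedge\db Lv\wedge i\partial\db w_3$. In it the derivatives of the phase drop out, because $\partial S\wedge d\xi=0$. Hence
$$
\lim_{\ep\to0}T_0(v)=\frac12\int\rho^2w_1\,\mu+\frac12\int\rho^2\big(\Delta w_2-(w_2)_{Y\bar Y}\big)\mu-\frac14\int i\partial\rho\wedge\db\rho\wedge i\partial\db w_3 .
$$
For small $\delta$ the first integral is at least $c\delta^2$, with $c>0$. On $z_1=0$ we have $\Delta w_2-(w_2)_{Y\bar Y}=\partial_2\partial_{\bar2}w_2=0$, so the second is $O(\delta^3)$. The third involves only derivatives of $\rho$ at fixed $\xi$, so it is $O(\delta^4)$. The limit is thus positive for small $\delta$.
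\end{proof}

For the rest of the section $n=1$ and $1<s<2$. Put $h(\lambda)=\lambda^{s-1}$ and
$$
F(a,b,c)=c^{2-s}\big(h[a,c]+h[b,c]-h[a,b]\big).
$$
This function is homogeneous of degree zero and vanishes at $c=0$. By \eqref{d1}, $D_{w_c}G(u_a,v_b)=abc\,h[a,b]\int u_av_bw_c\,\mu$. The Koszul formula then gives
\begin{equation}\label{G1}
2\Delta\Gamma(u,v)=-\sum_{a,b}F(a,b,L)(\Delta u_a\,\Delta v_b).
\end{equation}

\begin{Lem}\label{hl}
Let $v$ be a nonconstant finite sum of eigenfunctions, and let $x\in M$. Then the closure of $\Sigma_s(\omega)$ contains
$$
\frac{3-s}{4G(v,v)}\Big((s-1)(\Delta v)^2+2\Delta\Gamma(v,v)\Big)(x).
$$
\end{Lem}

\begin{proof}
Let $u$ be a packet, and put $U=\Delta u$, $A=\Delta v$. Then $\lambda^{s-2}U^2\mu\to\nu$. By \eqref{d2}, the first line of \eqref{N} is
\begin{align*}
&\sum\ip{UU_a}{f[a,b,L](AA_b)}+\sum\ip{AU_a}{f[a,b,L](UA_b)}\\
&\quad-\sum\ip{AU_a}{f[a,a',L](AU_{a'})}-\sum\ip{UA_b}{f[b,b',L](UA_{b'})}.
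\end{align*}
Here $b,b'$ range over a fixed finite set. The second divided difference is homogeneous of degree $s-2$, and $f$ is $C^1$ on $[0,\infty)$.

In the first sum, expand the fixed functions $AA_b$ in eigenfunctions. By dominated convergence the sum tends to $f[1,0,0]\int A^2d\nu$. In the other three sums $L$ acts on waves of phases $\pm S$. By Remark \ref{sep} they tend to $\int A^2d\nu$ times $f[1,0,1]$, $f[1,1,1]$ and $f[0,0,1]$ respectively. In the same way, \eqref{G1} shows that $G(\Gamma(u,v),\Gamma(u,v))\to\frac14F(1,0,1)^2\int A^2d\nu$. The total coefficient is
$$
1+(s-1)-\frac{s(s-1)}2-1+\frac{(s-1)^2}4=\frac{(s-1)(3-s)}4 .
$$
Since $B_X=(3-s)\Delta$, Lemma \ref{split} shows that the last term of \eqref{N}, with its sign, tends to $\frac{3-s}2\int\Delta\Gamma(v,v)\,d\nu$. Also $G(u,v)=0$ for small $\ep$. Now shrink the carrier to $x$.
\end{proof}

\begin{Lem}\label{int}
Put $q(y)=F(1,y^2,(1-y)^2)$ and $k(r)=q(-e^r)-q(e^r)$. Then $k$ is continuous, even and integrable on $\R$. With $\gamma=4-2s\in(0,2)$,
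$$
\int_\R k(r)\,dr=-\pi\tan\frac{\pi\gamma}2\,\big(1+\gamma-2^\gamma\big)<0,
$$
where the value at $\gamma=1$ is the limit $2-4\log2$.
\end{Lem}

\begin{proof}
The function $q$ is continuous, $q(1/y)=q(y)$, and $q(y)=s-1+O(y)$ at $0$, locally uniformly in $s$. This gives the first claims, and shows that the integral is continuous in $\gamma$. So assume $\gamma\ne1$. We have
$$
\int_\R k=-\lim_{\delta\to0}\int_{\delta<|y|<1/\delta}q(y)\frac{dy}y .
$$
Expanding the divided differences gives $q(y)=q_1(y)+q_1(1/y)+q_0(y)$, where
$$
q_1=|1-y|^\gamma\Big(\frac1{y(2-y)}-\frac1{1-y^2}\Big),\qquad q_0=\frac{(1-y)^2}{y(y-2)}+\frac{(1-y)^2}{1-2y}.
$$
Integrate the three terms separately, taking principal values at the simple poles and the finite part as $\delta\to0$. By partial fractions $q_0$ contributes zero. The other two terms contribute equally. With $x=1-y$, each gives the finite part of $\int_\R|x|^\gamma R(x)\,dx$, where
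$$
R(x)=\frac1{(x-1)^2(x+1)}-\frac1{x(x-1)(x-2)}=O(x^{-4}).
$$
Let $I_\pm$ be the parts of this integral over $\pm x>0$. Let $\rho_\pm$ be the sums of the residues of $|x|^\gamma R(x)$ on these half-lines. Then
$$
\rho_+=\frac\gamma2-\frac14+1-2^{\gamma-1},\qquad\rho_-=\frac14 .
$$
Integrating $z^\gamma R(z)$ around the upper half-plane gives $I_++e^{i\pi\gamma}I_-=i\pi(\rho_++e^{i\pi\gamma}\rho_-)$. Multiply by $e^{-i\pi\gamma/2}$ and take real parts to get $I_++I_-=\pi\tan(\pi\gamma/2)(\rho_+-\rho_-)$. This is the stated formula. Both $\tan(\pi\gamma/2)$ and $1+\gamma-2^\gamma$ are positive on $(0,1)$ and negative on $(1,2)$.
\end{proof}

\begin{Prop}\label{curve}
If $n=1$ and $1<s<2$, then $\inf\Sigma_s(\omega)=-\infty$.
\end{Prop}

\begin{proof}
A continuous, integrable, positive definite function has nonnegative integral. So by Lemma \ref{int} there are finitely many distinct $r_j\in\R$ and numbers $\alpha_j\in\R$ with $\sum_{j,l}\alpha_j\alpha_lk(r_j-r_l)<0$. Put $p_j=e^{r_j}$.

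Choose $S$ with $S(x)=0$ and $|\partial S|(x)=1$, and choose $\chi$ supported where $dS\ne0$, with $\chi(x)=1$. Define $v$ by
$$
\Delta v=\psi_0(\ep^2L)\Big(\chi\sum_j\alpha_j\sin(p_jS/\ep)\Big),
$$
where $\psi_0\in C_c^\infty((0,\infty))$ equals $1$ near all values of the functions $p_j^2|\partial S|^2$ on $\operatorname{supp}\chi$. Then $v$ is a finite sum of eigenfunctions, $\Delta v(x)\to0$, and $G(v,v)=O(\ep^{4-2s})\to0$.

The products in \eqref{G1} for $\Gamma(v,v)$ have phases $(\pm p_j\pm p_l)S$. Remark \ref{sep} applies to the nonzero phases. Near $c=0$ we have $F=c^{2-s}F_1+cF_2$ with $F_1,F_2$ smooth. Since waves of phase zero are bounded in $C^\infty$, the zero phases contribute $O(\ep^{4-2s})$, in agreement with $q(1)=0$. Hence
$$
2\Delta\Gamma(v,v)(x)\longrightarrow\frac12\sum_{j,l}\alpha_j\alpha_lk(r_j-r_l)<0 .
$$
The number in Lemma \ref{hl} therefore tends to $-\infty$.
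\end{proof}

\begin{Cor}\label{conjproof}
Theorem \ref{conj} holds.
\end{Cor}

\begin{proof}
Take $s=1$. By Lemma \ref{table} and the proof of Theorem \ref{key}, there are pairs of packets $u,v$ whose $G^1$ curvature converges to a number greater than $1/(4\Vol)$. There are also pairs for which it converges to a negative number. By \cite{Mab}, the Mabuchi curvature of the same plane is a fixed negative multiple of $\|\{u,v\}\|_{L^2}^2$ divided by the $L^2$ Gram determinant. The Poisson bracket is negligible and the determinant is of order $\ep^4$. So the Mabuchi curvature tends to zero, and both inequalities fail.
\end{proof}

\section{The curvature is bounded beyond order $n+2$}

For $s>n+2$ the norm $\|u\|=G(u,u)^{1/2}$ controls $i\partial\db u$ uniformly. We show that the curvature then becomes bounded, although it still changes sign.

\begin{Th}\label{bdd}
Part (c) of Theorem \ref{main} holds.
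\end{Th}

\begin{proof}
We first prove that
\begin{equation}\label{est}
|D_pG(u,v)|\le C\|p\|\|u\|\|v\|,\qquad|D_pD_qG(u,v)|\le C\|p\|\|q\|\|u\|\|v\| .
\end{equation}
Let $\|p\|=\|q\|=1$. Since $s-2>n$, the space $H^{s-2}$ is an algebra contained in $C^0$, and it acts by multiplication on $H^r$ for $|r|\le s-2$. So the first two derivatives of $\mu$ are bounded multiples of $\mu$. Also $D_pL$ and $D_pD_qL$ are bounded from $H^{r+2}$ to $H^r$ for such $r$.

Since $G(u,v)=\ip{L^{s/2}u}{L^{s/2}v}$, it is enough to bound the first two derivatives of $L^{s/2}$ from $H^s$ to $L^2$. Write $L^{s/2}=L^\theta L^k$, with $k$ an integer and $0\le\theta<1$. The Leibniz rule bounds the derivatives of $L^k$ from $H^s$ to $H^{2\theta}$.

Suppose $\theta>0$ and put $R_z=(L+z)^{-1}$. By \eqref{res}, the derivatives of $L^\theta$ are combinations of integrals $\int_0^\infty z^\theta R_zTR_z\,dz$, where $T$ has the form $D_pL$, $D_pD_qL$ or $(D_pL)R_z(D_qL)$. The derivatives of $L$ kill constants. So each $T$ kills constants and is bounded from $H^{1+\theta}$ to $H^{\theta-1}$, uniformly in $z>0$. For $z\le1$ the integrand is thus $O(z^{\theta-1})$. For $z\ge1$ use $\int_1^\infty z^\theta(a+z)^{-2}dz\le C(1+a)^{\theta-1}$ and the spectral theorem:
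\begin{align*}
\int_1^\infty z^\theta|\ip{R_z\varphi}{TR_zw}|\,dz
&\le C\Big(\int_1^\infty z^\theta\|R_z\varphi\|^2_{H^{1-\theta}}dz\Big)^{\frac12}\Big(\int_1^\infty z^\theta\|R_zw\|^2_{H^{1+\theta}}dz\Big)^{\frac12}\\
&\le C\|\varphi\|_{L^2}\|w\|_{H^{2\theta}} .
\end{align*}
This proves \eqref{est}. The Koszul formula now gives $\|\Gamma(u,v)\|\le C\|u\|\|v\|$. By \eqref{N}, $N$ is bounded on orthonormal pairs, so $\Sigma_s(\omega)$ is bounded.

As for the signs, $E_s$ is of class $C^4$ on $M\times M$ because $2s-4>2n$. So $\kappa$ extends continuously to $x=y$, and its values there also lie in the closure of $\Sigma_s(\omega)$. Let $\varphi_j$ be a real orthonormal basis of nonconstant eigenfunctions, with eigenvalues $a_j$. The functional $B_X$ is nonzero since $s\ne3$. Hence
$$
\kappa(X,X)=-\frac14\sum_ja_j^{-s}\big(B_X\varphi_j(x)\big)^2<0 .
$$
Next, the average of $\kappa(X,Y)$ over unitary frames at $x$ and $y$ is
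$$
-\frac14\Big(1-\frac{s-2}n\Big)^2E_{s-2}(x,y).
$$
The function $E_{s-2}(x,\cdot)$ is continuous, is positive at $x$ and has mean zero. So it is negative somewhere, and $\kappa$ takes a positive value.
\end{proof}

\section{The distance of the gradient metric}\label{grad}

In this last section $s=1$, so that $G_\omega(u,u)=\int i\partial u\wedge\db u\wedge\omega^{n-1}/(n-1)!$. The distance $d$ is the infimum of the lengths of piecewise smooth paths in $\Hb$.

Let $\mathcal E^1$ be the space of closed positive currents of finite energy in the class. We recall the following facts from \cite[Sections 1 and 2]{BBEGZ}. The functional $I$ extends to $\mathcal E^1$, where it is symmetric, separates points and satisfies
$$
c_nI(T_1,T_3)\le I(T_1,T_2)+I(T_2,T_3)
$$
for some $c_n>0$. It defines the strong topology, and every $I$-Cauchy sequence converges. Moreover $\Hb$ is dense in $\mathcal E^1$: every potential is a decreasing limit of smooth K\"ahler potentials \cite{BK}, and decreasing sequences with limit of finite energy converge strongly.

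\begin{proof}[Proof of Theorem \ref{dist}]
Let $\omega_t=\omega_0+t\,i\partial\db\phi$ for $0\le t\le1$. Differentiating $-\int\phi\,\omega_t^n/n!$ gives
$$
I(\omega_0,\omega_1)=\int_0^1G_{\omega_t}(\phi,\phi)\,dt .
$$
This is the energy of the segment, so $d^2\le I$.

For the lower bound fix $\omega_0$. Let $\mathcal A(\phi)$ be the Monge--Amp\`ere energy, that is, the primitive of $u\mapsto\int u\,\omega_1^n/n!$ with $\mathcal A(0)=0$. Put $H(\omega_0,\omega_1)=\mathcal A(\phi)-\int\phi\,\omega_1^n/n!$, which is Aubin's $I-J$. Its derivative with respect to $\omega_1$ is $D_uH=G_{\omega_1}(\phi,u)$. Integrating along the segment, and using $\omega_t\ge t\omega_1$, we get
\begin{equation}\label{H}
H(\omega_0,\omega_1)=\int_0^1t\,G_{\omega_t}(\phi,\phi)\,dt\ge\frac{G_{\omega_1}(\phi,\phi)}{n+1}.
\end{equation}
By the Cauchy--Schwarz inequality, $|D_uH|^2\le(n+1)H\,G_{\omega_1}(u,u)$. So for every $\delta>0$ the function $\sqrt{H(\omega_0,\cdot)+\delta}$ is $\frac12\sqrt{n+1}$-Lipschitz for $d$. Letting $\delta\to0$ gives
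$$
d(\omega_0,\omega_1)^2\ge\frac4{n+1}H(\omega_0,\omega_1).
$$
The equality in \eqref{H} shows that $H(\omega_0,\omega_1)+H(\omega_1,\omega_0)=I(\omega_0,\omega_1)$. Averaging over the two orders gives $d^2\ge\frac2{n+1}I$.

Thus $d$ is a distance, and $d$ and $I$ have the same Cauchy sequences and the same pairs of equivalent Cauchy sequences. By the facts recalled above, sending a Cauchy sequence to its strong limit is a bijection of the completion onto $\mathcal E^1$. By the quasi-triangle inequality, $d^2$ and $I$ remain comparable there. So the bijection is a homeomorphism.
\end{proof}

\begin{Com}
The Calabi distance depends only on the two volume forms, and its completion consists of currents with absolutely continuous Monge--Amp\`ere measure \cite{Cal,CR}. The gradient metric has instead the completion that Darvas \cite{Dar} obtained from the $L^1$ Finsler metric on potentials. For $n=1$ the two bounds of Theorem \ref{dist} coincide, as the flatness proved in \cite{Cal} suggests.
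\end{Com}

\end{document}
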